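\documentclass{article}

\usepackage[totalheight=21 true cm, totalwidth=15.2 true cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\PROALG}{\operatorname{PROALG}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
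\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Stability and Decidability of the Theory of an Algebraic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pillay and Wibmer attached a first order theory to every proalgebraic group and described it for diagonalizable groups. We treat all affine algebraic groups. Over an algebraically closed field, the theory of an algebraic group $G$ is superstable and decidable, unless the characteristic is positive and the additive group is a quotient of $G^0$. In that case it interprets arithmetic. In characteristic zero we reduce the theory of $G$ to the theories of the base field and of a module of characters, and we classify algebraic groups over algebraically closed fields up to elementary equivalence.
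\end{abstract}

\section*{Introduction}

In \cite{PW}, A. Pillay and M. Wibmer turn the category of representations of a proalgebraic group $G$ over a field $k$ into a many-sorted first order structure $\M(G)$. Its complete theory $\Th(G)$ is called the theory of $G$. They describe $\Th(G)$ when $G$ is diagonalizable: it is then determined by the theory of $k$ and the theory of the character group, and it is stable if $k$ is algebraically closed \cite[Theorem 3.2 and Corollaries 3.4 and 3.7]{PW}. Their proof rests on an explicit list of all representations. No such list exists for a general algebraic group, and to our knowledge the theory has not been described for any further class of groups.

Our main result (Theorem \ref{theo: main}) is a dichotomy for all algebraic groups $G$ over all algebraically closed fields. Neither smoothness nor connectedness is assumed.
\begin{itemize}
\item If the characteristic is zero, or if $\Ga$ is not a quotient of $G^0$, then $\Th(G)$ is superstable and decidable.
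\item In all other cases $\M(G)$ interprets $(\NN,+,\cdot)$.
\end{itemize}
For example, in characteristic $p$ the theory of a Borel subgroup of $\Sl_n$ is superstable and decidable, while the theory of its unipotent radical is unstable and undecidable. The same criterion decides the stability of a product of an algebraic group with an arbitrary diagonalizable proalgebraic group.

In characteristic zero we can say more. Over any field, the reduction to the base field and the character group extends from diagonalizable groups to all algebraic groups (Theorems \ref{theo: frame} and \ref{theo: char zero}). Two algebraic groups over algebraically closed fields are elementarily equivalent if and only if, over a common extension field, there are isogenies from one to the other of degree prime to any given integer (Theorem \ref{theo: equivalence}). Thus semisimple and unipotent groups are determined among algebraic groups by their theories, up to base change, whereas $\Gl_5$ is not. We do not obtain such a classification in positive characteristic.

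\medskip

Tannakian categories have also been studied with model theoretic methods by M. Crumley \cite{Cru} and M. Kamensky \cite{Kam}, with different aims. The condition that $\Ga$ is not a quotient of $G^0$ occurs in S. Cotner's theorem on the representability of functors of homomorphisms \cite[Theorem 1.1]{Cot}. From his proof we take the idea of describing a representation through a family of tori that generate the group. To decide which families of representations of the tori come from $G$, we use the Mordell--Lang theorem of R. Moosa and T. Scanlon \cite{MS} and its effective counterpart due to B. Adamczewski and J. Bell \cite{AB}. The counting of types that follows is in the style of \cite{CZ}. Our interpretation of arithmetic adapts to additive polynomials the classical coding of finite sets by roots of polynomials (cf.\ \cite{Bau}). Theorem \ref{theo: equivalence} is an analog of F. Oger's theorem on finitely generated abelian-by-finite groups \cite{Oge}.

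\medskip

In the first section we replace $\M(G)$ by a structure $\R(G)$ whose elements are matrix representations. It is $\R(G)$ that we interpret in simpler structures, and we do not claim a bi-interpretation as in \cite{PW}. The second section deals with characteristic zero and the third with positive characteristic. The last section assembles the dichotomy.

\section{Matrix representations}

The structure $\M(G)$ involves the choice of one representation in each isomorphism class. In this section we introduce a structure that involves no choices, and we show that it controls elementary equivalence, stability and decidability.

\medskip

\noindent {\bf \large Notation and Conventions:}

\medskip

A \emph{proalgebraic group} is an affine group scheme over a field. It is an \emph{algebraic group} if it is of finite type. Representations are finite dimensional. We write $D(A)$ for the diagonalizable group with character group $A$. An \emph{isogeny} is a quotient map with finite kernel, and its \emph{degree} is the order of the kernel. We write $G\equiv H$ if $\Th(G)=\Th(H)$.

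Interpretations may use parameters. An interpretation is \emph{effective} if it uses finitely many parameters and the formulas attached to a sort or symbol can be computed from it. The \emph{disjoint union} of two structures has the sorts and symbols of both and no others. Its theory is determined by the two theories, and it is $\lambda$-stable, or decidable, if both are.

\subsection{The structure $\R(G)$}

We recall what we need from \cite[Section 2]{PW}. A model $\M$ of the recursively axiomatized theory $\PROALG$ consists of a field $k$, objects, the vectors in these objects, morphisms, and the points on the graphs of the morphisms. The language expresses the linear structure, sources, targets, the identity object and the tensor product of vectors. The objects are non-zero representations of a proalgebraic group $G$ over $k$. Every non-zero representation is isomorphic to exactly one \emph{tensor irreducible} object, and every object is in a unique way a parenthesized tensor product of tensor irreducible objects. The assignment $\M\mapsto(k,G)$ is a bijection on isomorphism classes \cite[Corollary 2.3]{PW}, and $\M(G)$ denotes the model belonging to $G$.

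\begin{defi}
The structure $\R(G)$ has the field $k$ as one sort and, for every $n\geq1$, a sort $R_n(G)=\Hom(G,\Gl_n)$. Besides the field operations it has the Kronecker products $R_m(G)\times R_n(G)\to R_{mn}(G)$ and the intertwining relations $C\rho=\sigma C$, where $\rho\in R_n(G)$, $\sigma\in R_m(G)$ and $C\in k^{m\times n}$.
\end{defi}

A basis $v$ of an $n$-dimensional tensor irreducible object defines an element $\rho_v\in R_n(G)$, and every element arises in this way. We have $\rho_v=\rho_{v'}$ if and only if some isomorphism maps $v$ to $v'$. Intertwining relations and Kronecker products are likewise expressed by the existence of morphisms with prescribed matrices. So $\R(G)$ is effectively interpreted in $\M=\M(G)$, by formulas without parameters that do not depend on $G$. We also write $\R(\M)$ for it.

\begin{lemma}\label{lemma: lift}
Let $\M,\M'$ be models of $\PROALG$ and let $h\colon\R(\M)\to\R(\M')$ be an isomorphism. For every tensor irreducible object $b$ of $\M$ choose a basis $v_b$ of $b$, and a basis $v_b'$ of a tensor irreducible object of $\M'$ with $\rho_{v_b'}=h(\rho_{v_b})$. Then there is an isomorphism $\M\to\M'$ that induces $h$ and maps each $v_b$ to $v_b'$.
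\end{lemma}
\begin{proof}
Since $h$ preserves isomorphism of representations, it induces a bijection between the tensor irreducible objects. By unique factorization this extends to a bijection between all objects. Tensor products of the chosen bases provide every object of $\M$ and $\M'$ with a basis. As $h$ preserves Kronecker products, it matches the matrix representations of corresponding objects. We map a vector by applying $h$ to its coordinates, and a morphism by applying $h$ to its matrix. The latter is a bijection on morphisms because $h$ preserves the intertwining relations. A point on the graph of a morphism is determined by the morphism and its source vector. The resulting bijection preserves all symbols. For the identity object, note that it corresponds to the only idempotent of $R_1$.
\end{proof}

\begin{prop}\label{prop: transfer}
Let $G$ and $H$ be proalgebraic groups.
\begin{enumerate}
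\item $G\equiv H$ if and only if $\R(G)\equiv\R(H)$.
\item If $\Th(\R(G))$ is decidable, then so is $\Th(G)$.
\item For an infinite cardinal $\lambda$, $\Th(G)$ is $\lambda$-stable if and only if $\Th(\R(G))$ is.
\end{enumerate}
\end{prop}
\begin{proof}
In (i) and (iii) the direct implication follows from the interpretation. If $\R(G)\equiv\R(H)$, these structures have isomorphic ultrapowers by the Keisler--Shelah theorem. Since $\R$ commutes with ultrapowers, Lemma \ref{lemma: lift} shows that $\M(G)$ and $\M(H)$ have isomorphic ultrapowers. This proves (i). It follows that $\PROALG$, together with the translation of $\Th(\R(G))$, axiomatizes the complete theory $\Th(G)$. This proves (ii).

For (iii) let $\M$ be a monster model and let $\M_0\preceq\M$ have cardinality $\lambda$. Every element of $\M$ is definable over $\M_0$ and a tuple $(a,v_1,\ldots,v_r)$, where $a$ is a tuple of scalars and the $v_i$ are bases of distinct tensor irreducible objects outside $\M_0$. So it suffices to count the types of such tuples. Suppose that $(a,\rho_{v_1},\ldots,\rho_{v_r})$ and $(a',\rho_{v_1'},\ldots,\rho_{v'_r})$ have the same type over $\R(\M_0)$. Then an automorphism $h$ of $\R(\M)$ over $\R(\M_0)$ maps the first tuple to the second. By Lemma \ref{lemma: lift} we can lift $h$ to an automorphism of $\M$ that maps $v_i$ to $v_i'$ and fixes, for every tensor irreducible object of $\M_0$, a basis lying in $\M_0$. This lift fixes $\M_0$ pointwise. Hence there are at most $\lambda$ types.
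\end{proof}

\subsection{Some constructions}

Direct sums are definable in $\R(G)$. So is the representation on a subrepresentation or on a quotient, written in a given basis. Indeed, each of these is characterized by intertwining relations.

Let $A$ be an abelian group. We code a grading $k^n=\bigoplus_{a\in A}V_a$ by a pair $(C,(a_j))\in\Gl_n(k)\times A^n$, where the $j$-th column of $C$ lies in $V_{a_j}$. Let $(C',(a'_i))$ code a second grading and let $\theta\colon A\to A$ be a definable map. A matrix $M$ maps every $V_a$ into $V'_{\theta(a)}$ if and only if the $(i,j)$-entry of $C'^{-1}MC$ vanishes whenever $a_i'\neq\theta(a_j)$. This is a first order condition in the disjoint union of $k$ and $A$. In particular, equality of gradings is definable, and so is their tensor product. A representation of $H\times D(A)$ is a representation of $H$ with an $A$-grading by subrepresentations, so we obtain:

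\begin{lemma}\label{lemma: product}
$\R(H\times D(A))$ is interpretable in the disjoint union of $\R(H)$ and $A$. \qed
\end{lemma}

\begin{lemma}\label{lemma: subgroup}
Let $H'$ be a closed subgroup of an algebraic group $H$ such that the scheme $H/H'$ is finite. Put $G=H\times D(A)$ and $G'=H'\times D(A)$. Then $\R(G')$ is interpretable in $\R(G)$, with the same field sort.
\end{lemma}
\begin{proof}
The ring $E=k[H/H']$ is a commutative algebra in $\Rep(G)$, say of dimension $d$. Let $\mathfrak m$ be the ideal of the base point. By faithfully flat descent along $G\to G/G'$, the functor $W\mapsto W/\mathfrak mW$ is a tensor equivalence from the category of $E$-modules in $\Rep(G)$, with $\otimes_E$, to $\Rep(G')$. It divides dimensions by $d$. We can therefore code an element of $R_n(G')$ by an element of $R_{nd}(G)$, an equivariant $E$-module structure on $W=k^{nd}$, and a surjection $q\colon W\to k^n$ with kernel $\mathfrak mW$. The set of codes is definable, with the representation $E$ and its structure constants as parameters.

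A matrix $C$ intertwines two coded representations if and only if $Cq=q'f$ for some equivariant $E$-linear map $f\colon W\to W'$. For $C=1$ this defines equality. The code $(W'',q'')$ represents the Kronecker product of $(W,q)$ and $(W',q')$ if and only if $q''f=q\otimes q'$ for some equivariant map $f\colon W\otimes_kW'\to W''$ that is $E$-linear in both arguments.
\end{proof}

\section{Algebraic groups in characteristic zero}

In this section we separate an algebraic group into a part whose representations are described by the field alone and a diagonalizable part. Letting the character group of the latter vary gives a family of proalgebraic groups that we can interpret uniformly. We then use this family to classify algebraic groups up to elementary equivalence.

\subsection{Frames}

\begin{defi}
A \emph{frame} over a field $k$ consists of
\begin{enumerate}
\item an algebraic group $P=U\rtimes S$, with $U$ unipotent and $S$ split, semisimple and simply connected, where we require $P=1$ if $\operatorname{char}k>0$,
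\item a finite group $\Phi$ with a normal subgroup $\Phi_0$ and quotient $\Gamma=\Phi/\Phi_0$, and a morphism $X_0\to X_1$ of finitely generated $\ZZ\Gamma$-modules with $X_1$ finite,
\item an action of $D(X_0)\rtimes\Phi$ on $P$ that preserves $U$ and $S$, with $D(X_0)$ acting trivially on $S$,
\item a finite group $\Delta$ of $k$-points of $S\rtimes(D(X_1)\times\Phi_0)$ that is normal in $P\rtimes(D(X_1)\rtimes\Phi)$.
\end{enumerate}
A \emph{module} over the frame is a $\ZZ\Gamma$-module $A$ with a factorization $X_0\to A\to X_1$ in which the second map is surjective. For a field extension $K$ of $k$ we put
$$G(K,A)=\big(P_K\rtimes(D(A)_K\rtimes\Phi)\big)/\Delta.$$
\end{defi}

Here $D(A)$ contains $D(X_1)$ and acts on $P$ through $D(X_0)$. It centralizes $\Delta$, so $\Delta$ is indeed normal. We regard $A$ as a structure in the language of $\ZZ\Gamma$-modules, with constants for generators of $X_0$ and predicates for the fibres of $A\to X_1$. An injective morphism $A\to B$ of modules over the frame induces a quotient map $G(K,B)\to G(K,A)$. Its kernel is the isomorphic image of $D(B/A)\subseteq D(B)$, because $\Delta$ is mapped bijectively to itself.

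For the trivial frame, $A$ is any abelian group and $G(K,A)=D(A)_K$. In this case the last assertion of the following theorem is due to Pillay and Wibmer.

\begin{theo}\label{theo: frame}
Fix a frame over $k$. Then $\R(G(K,A))$ is effectively interpretable in the disjoint union of $K$ and $A$. The formulas and the finite tuple $c$ of parameters, which lies in $k$, do not depend on $K$ and $A$. In particular, $\Th(G(K,A))$ is determined by $\Th(K,c)$ and $\Th(A)$.
\end{theo}
\begin{proof}
As $U$ is unipotent and $S$ is simply connected, representations of $P_K$ on $K^n$ correspond to morphisms of Lie algebras $\tau\colon\Lie(P)\otimes K\to\mathfrak{gl}_n(K)$ that map $\Lie(U)\otimes K$ to nilpotent matrices. Equivariance can be tested on the Lie algebra, since $P$ is connected and is trivial unless the characteristic is zero. So a representation of $P_K\rtimes(D(A)_K\rtimes\Phi)$ on $K^n$ is a triple consisting of such a $\tau$, a grading $K^n=\bigoplus_{a\in A}V_a$ and a homomorphism $\beta\colon\Phi\to\Gl_n(K)$, subject to
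$$\tau(x)V_a\subseteq V_{a+\alpha},\qquad\beta(\varphi)V_a=V_{\varphi a},\qquad\beta(\varphi)\tau(x)\beta(\varphi)^{-1}=\tau(\varphi x).$$
Here $\varphi$ runs through $\Phi$, and $x$ runs through a fixed basis of $\Lie(P)$ consisting of weight vectors, $\alpha\in X_0$ being the weight of $x$. These are first order conditions.

Let $(s,z,\varphi)\in\Delta$. The group $S(k)$ is generated by root elements, so we can fix root vectors $x_i$ with $s=\exp(x_1)\cdots\exp(x_l)$. Then $(s,z,\varphi)$ acts by
$$\exp(\tau(x_1))\cdots\exp(\tau(x_l))\,z_V\,\beta(\varphi),$$
where $z_V$ acts on $V_a$ by the value of $z$ at the image of $a$ in $X_1$. The exponentials are polynomials of degree less than $n$. Hence the triples on which $\Delta$ acts trivially form a definable set, and this set is $R_n(G(K,A))$.

A matrix intertwines two triples if and only if it is compatible with $\tau$, $\beta$ and the gradings. The Kronecker product is given by $\tau\otimes1+1\otimes\tau'$, the tensor product of the gradings and $\beta\otimes\beta'$. All formulas are computable from $n$, and their parameters are the coordinates of the finitely many data just fixed. The last assertion follows from Proposition \ref{prop: transfer}.
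\end{proof}

Now let $G$ be an algebraic group over a field $k$ of characteristic zero. We have $G=U\rtimes L$ with $U$ unipotent and $L^0$ reductive \cite{Mos}. There is a finite subgroup $\Phi\leq L$ with $L=L^0\Phi$ (\cite[Lemme 5.11]{BS}, \cite[Theorem 1.1]{Bri}). Let $Z$ be the connected centre of $L^0$, and let $S$ be the simply connected cover of the derived group of $L^0$. Choose a finite Galois extension $k'$ of $k$ that splits $S$ and $Z$ and over which $\Phi$ and the finite kernel $\Delta$ of the quotient map
$$(U\rtimes S)\rtimes(Z\rtimes\Phi)\longrightarrow G$$
are constant. Put $\Phi_0=\Phi\cap L^0$ and $e=|\Delta|$. Then $\Delta$ lies in $Z\times(S\rtimes\Phi_0)$, so its projection to $Z$ is killed by $e$. Let $X$ be the character group of $Z_{k'}$. Let $X_0\subseteq X$ be generated by the weights of $Z$ on $\Lie(U)$, and put $X_1=X/eX$. These data form a frame over $k'$, which we call a \emph{frame of $G$}, and
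$$G_{k'}\simeq G(k',X).$$
Since $Z$ embeds into $G$, we have $\Delta\cap D(X_1)=1$. So $D(A)$ embeds into $G(K,A)$ for every module $A$ over this frame.

\begin{theo}\label{theo: char zero}
Let $G$ be an algebraic group over a field $k$ of characteristic zero. Then $\R(G)$ is effectively interpretable in the disjoint union of $k$ and $(\ZZ,+)$, and $G\equiv G_K$ for every elementary extension $K$ of $k$.

If $k$ is algebraically closed, then $\Th(G)$ is superstable and decidable. It is $\omega$-stable if and only if $G^0$ has no non-trivial character.
\end{theo}
\begin{proof}
The field $k'$, with the action of its Galois group, is interpretable in $k$. The module $X$, with its Galois action, is interpretable in $(\ZZ,+)$. The Galois group also acts on $\Lie(P)\otimes k'$ and on $\Phi(k')$, and so it acts definably on the triples in the proof of Theorem \ref{theo: frame}. By Galois descent $R_n(G)$ is the set of fixed points in $R_n(G_{k'})$. If $k\preceq K$, then $K\otimes_kk'$ is a field and the same formulas interpret $\R(G_K)$. Hence $G\equiv G_K$.

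An algebraically closed field with finitely many constants is $\omega$-stable and decidable, and $(\ZZ,+,1)$ is superstable and decidable. So Proposition \ref{prop: transfer} applies. If $G^0$ has no non-trivial character, then $X=0$ and only the field is needed. Otherwise $R_1(G^0)\simeq\ZZ^r$ with $r\geq1$. This group is not $\omega$-stable, and it is interpretable in $\R(G)$ by Lemma \ref{lemma: subgroup}.
\end{proof}

\subsection{Elementary equivalence}

\begin{theo}\label{theo: equivalence}
Let $G$ and $G'$ be algebraic groups over algebraically closed fields $k$ and $k'$ of characteristic zero. The following are equivalent:
\begin{enumerate}
\item $G\equiv G'$.
\item There are embeddings of $k$ and $k'$ into an algebraically closed field $K$ such that for every $m\geq1$ there is an isogeny $G_K\to G'_K$ of degree prime to $m$.
\end{enumerate}
\end{theo}
\begin{proof}
We write $G=G(k,X)$ with a frame as above, and similarly $G'=G'(k',X')$. A normal torus of $G$ lies in every maximal torus and is central in $G^0$. It therefore lies in $Z$.

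Assume (i). There is an ultrafilter $\U$ with $\R(G)^\U\simeq\R(G')^\U$. We identify $k^\U$ and $k'^\U$ through this isomorphism and call the resulting field $K$. By Theorem \ref{theo: frame} and \L o\'s's theorem, $\R(G)^\U\simeq\R(G(K,X^\U))$, and similarly for $G'$. So Lemma \ref{lemma: lift} gives an isomorphism
$$\mathcal G:=G(K,X^\U)\simeq G'(K,X'^\U).$$
The group $X'^\U$ is torsion free and $X'/mX'\to X'^\U/mX'^\U$ is bijective for all $m$. Hence $X'^\U/X'$ is a $\QQ$-vector space. Thus $\mathcal G$ has a normal diagonalizable subgroup $N$ whose character group is a $\QQ$-vector space and such that $\mathcal G/N\simeq G'_K$.

The image of $N$ in $G_K$ is a normal torus, so it lies in $Z_K$. The inverse image of $Z_K$ in $\mathcal G$ is $D(X^\U)$. Therefore $N=D(X^\U/Y)$ for a $\ZZ\Gamma$-submodule $Y\subseteq X^\U$. We note three properties of $Y$.
\begin{itemize}
\item It is finitely generated, because $D(Y)=D(X^\U)/N$ embeds into $G'_K$.
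\item It contains $X_0$, because the normal subgroups $N$ and $U_K$ meet trivially and hence commute.
\item The map $Y/mY\to X^\U/mX^\U=X/mX$ is bijective for all $m$, because $X^\U/Y$ is a $\QQ$-vector space.
\end{itemize}
So $Y$ is a module over the frame of $G$, and $G'_K\simeq G(K,Y)$.

Let $m\geq2$ be a multiple of $e$. Represent finitely many generators of $Y$ by families of elements of $X$. As $Y$ is finitely presented, evaluating these families at $\U$-almost any index defines a $\ZZ\Gamma$-linear map $r\colon Y\to X$ that is the identity on $X_0$ and induces the above bijection $Y/mY\to X/mX$. Then $r$ is a morphism of modules over the frame. It is a map between lattices of the same rank whose determinant is prime to $m$. So it induces an isogeny $G(K,X)\to G(K,Y)$ of degree prime to $m$. This proves (ii).

Assume (ii). By Theorem \ref{theo: char zero} we may suppose that $k=k'=K$. For $j\geq1$ let $N_j$ be the kernel of an isogeny $G\to G'$ of degree prime to $j!$. For large $j$ the group $N_j$ lies in $G^0$, and hence in the centre of $G^0$. This centre is the product of a vector group, a torus and a finite group. So for large $j$, which we assume from now on, $N_j$ lies in a normal torus and therefore in $Z$. Write $N_j=D(X/Y_j)$. The submodule $Y_j$ contains $X_0$ because $N_j$ centralizes $U$. Its index $\nu_j$ is prime to $j!$, so it maps onto $X_1$. Thus $G'\simeq G(k,Y_j)$.

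Let $\U$ be a non-principal ultrafilter on $\NN$, put $Y=\prod_j Y_j/\U$ and let $\nu=(\nu_j)\in\ZZ^\U$. Then
$$\nu X^\U\subseteq Y\subseteq X^\U.$$
Both successive quotients are ultraproducts of finite groups of order prime to $j!$. So they are $\QQ\Gamma$-modules, and hence flat over $\ZZ\Gamma$. Therefore both inclusions are pure. Since $\nu X^\U\simeq X^\U$, the modules $Y$ and $X^\U$ embed purely into one another, and so they have the same Baur--Monk invariants. By elimination of quantifiers down to positive primitive formulas \cite[Chapter 2]{Pre}, the pure embedding $Y\subseteq X^\U$ is an elementary embedding of $\ZZ\Gamma$-modules. The fibres of $X^\U\to X_1$ are the finitely many cosets of $eX^\U$, and all of them meet $Y$. So the embedding is also elementary in the language of modules over the frame. By Theorem \ref{theo: frame} and \L o\'s's theorem, $G'\equiv G(k^\U,Y)\equiv G(k^\U,X^\U)\equiv G$.
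\end{proof}

If the centre of $G^0$ contains no non-trivial torus, the kernels $N_j$ above are trivial for large $j$. This applies to semisimple groups, to their parabolic subgroups and to unipotent groups.

\begin{cor}
In Theorem \ref{theo: equivalence}, assume that the centre of $G^0$ contains no non-trivial torus. Then $G\equiv G'$ if and only if $G_K\simeq G'_K$ for some embeddings of $k$ and $k'$ into a field $K$. \qed
\end{cor}

\begin{ex}
Let $k$ be algebraically closed of characteristic zero. With $\zeta$ running through the fifth roots of unity, we have $\Gl_5=(\Sl_5\times\Gm)/\{(\zeta,\zeta^{-1})\}$. Put $H=(\Sl_5\times\Gm)/\{(\zeta,\zeta^2)\}$. For every positive $\ell\equiv3\pmod5$ the map $(g,t)\mapsto(g,t^\ell)$ induces an isogeny $\Gl_5\to H$ of degree $\ell$. So $\Gl_5\equiv H$.

However, $H$ is not isomorphic to $\Gl_5$. A five-dimensional representation of $H$ that is non-trivial on $\Sl_5$ is the standard representation or its dual, twisted by $t^j$ with $j\equiv\pm2\pmod5$. It is therefore not faithful on $\Gm\leq H$.
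\end{ex}

\section{Algebraic groups in positive characteristic}

Throughout this section $k$ is algebraically closed of characteristic $p>0$. The Frobenius twists of a representation have bounded dimension but unbounded degree, and the method of the previous section no longer applies. We first construct a superstable structure that records linear relations in a finitely generated multiplicative group. We then interpret $\R(G)$ in it if $\Ga$ is not a quotient of $G^0$, and we interpret arithmetic in $\R(G)$ otherwise.

\subsection{Linear relations in multiplicative groups}

Let $\cZ=(\ZZ,+,1,p^\NN)$, where $p^\NN$ is a predicate for the powers of $p$. The theory of $\cZ$ is superstable (\cite[Th\'eor\`eme 25]{Poi}, \cite[Theorem 2]{PS}). The structure $\cZ$ is definable in B\"uchi arithmetic of base $p$. The latter is decidable, and a formula defining a $p$-automatic set in it can be computed from an automaton \cite{BHMV}. We use two further known results.

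\begin{theo}\label{theo: ML}
Let $\Omega$ be a finitely generated field of characteristic $p$, let $\eta\colon\ZZ^M\to(\Omega^\times)^d$ be a homomorphism and let $W$ be a closed subvariety of $\Gm^d$ over $\Omega$.
\begin{enumerate}
\item {\rm (\cite[Theorem 7.8]{MS}, in the form of \cite[Theorem 1.1]{BGM}.)} In additive notation, $W\cap\eta(\ZZ^M)$ is a finite union of sets
$$a_0+\{p^{\delta_1n_1}a_1+\ldots+p^{\delta_sn_s}a_s\mid n_1,\ldots,n_s\in\NN\}+\Lambda,$$
where $a_i\in(\overline\Omega{}^\times)^d$, $\delta_i\geq1$ and $\Lambda$ is a subgroup of $\eta(\ZZ^M)$.
\item {\rm (\cite[Theorem 4.1]{AB}.)} The set $\eta^{-1}(W)$ is $p$-automatic, and an automaton for it can be computed from the data.
\end{enumerate}
\end{theo}

The sets in (i) lie in a finitely generated abelian group, and $\{p^{\delta n}\mid n\in\NN\}$ consists of the powers of $p$ that are congruent to $1$ modulo $p^\delta-1$. So $\eta^{-1}(W)$ is definable in $\cZ$. A defining formula can be computed: by (ii) we can test in B\"uchi arithmetic whether a given formula is correct, and we try all formulas in turn.

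Let $L$ be a field extension of $k$ and let $\gamma\colon\ZZ^N\to L^\times$ be a homomorphism. For $x=(x_1,\ldots,x_m)\in(\ZZ^N)^m$ put
$$V(x)=\Big\{c\in k^m\ \Big|\ \sum_jc_j\gamma(x_j)=0\Big\}.$$
Let $\pi_m(x)$ be the $m\times m$ matrix in reduced row echelon form whose rows span $V(x)$. Fix a finitely generated subfield $k_1\subseteq k$ over which the kernel of $k[\ZZ^N]\to L$ is defined. Then every $V(x)$ is defined over $k_1$, so the entries of $\pi_m(x)$ lie in $k_1$. Let $\cS(k,\gamma)$ be the two-sorted structure consisting of the field $k$ with constants for generators of $k_1$, the structure $\cZ$, and the entries of all $\pi_m$ as functions. We write $\pi(x)$ for a finite tuple of values of these functions at subtuples of $x$.

\begin{lemma}\label{lemma: relations}
For every polynomial $Q$ over $k_1$, the set of all $x$ with $Q(\pi(x))=0$ is definable in $\cZ$, by a formula that can be computed from $Q$.
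\end{lemma}
\begin{proof}
Let $B$ be the $k_1$-subalgebra of $L$ generated by $\gamma(\ZZ^N)$. Then $B\otimes_{k_1}k$ embeds into $L$, so $B$ is geometrically integral. Suppose that $\pi(x)$ involves only functions $\pi_m$ with $m\leq m_0$. Let $\Omega$ be the field of fractions of the $m_0$-th tensor power of $B$ over $k_1$, and let $\sigma_1,\ldots,\sigma_{m_0}\colon B\to\Omega$ be the canonical embeddings.

If $b_1,\ldots,b_r\in B$ are linearly independent over $k_1$ and $r\leq m_0$, then $\det(\sigma_l(b_j))_{1\leq l,j\leq r}$ is the antisymmetrization of $b_1\otimes\cdots\otimes b_r$ and so it is non-zero. Hence, for $m\leq m_0$, the kernel of the $m_0\times m$ matrix $(\sigma_l\gamma(x_j))$ is the $\Omega$-span of $V(x_1,\ldots,x_m)\cap k_1^m$. So $\pi_m$ is obtained from this matrix by Gaussian elimination. It follows that $Q(\pi(x))=0$ is equivalent to a computable Boolean combination of polynomial equations in the elements $\sigma_l\gamma(x_j)$. These elements are the coordinates of a homomorphism $\eta$ as in Theorem \ref{theo: ML}, and the claim follows.
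\end{proof}

\begin{prop}\label{prop: S}
The theory of $\cS(k,\gamma)$ is superstable and decidable.
\end{prop}
\begin{proof}
We write a model as $(K,I)$, with $K$ the field sort, and we let $k_1(I)\subseteq K$ be the field generated by $k_1$ and all values of the $\pi_m$. By Lemma \ref{lemma: relations}, an isomorphism $I\to I'$ of the $\cZ$-sorts of two models induces an isomorphism $k_1(I)\to k_1(I')$ that is compatible with the $\pi_m$.

Let $(K,I)$ be a monster model and let $(K_0,I_0)$ be an elementary substructure of cardinality $\lambda\geq2^{\aleph_0}$. A non-trivial linear relation over $k_1(I)$ between elements of $K_0$ can be written with coefficients $Q_i(\pi(x))$. By elementarity there is one with $x$ in $I_0$. So $K_0$ and $k_1(I)$ are linearly disjoint over $k_1(I_0)$. Consequently every automorphism of $I$ over $I_0$ extends to an automorphism of the compositum $K_0\,k_1(I)$ over $K_0$, and then to an automorphism of $(K,I)$ over $(K_0,I_0)$. As $\cZ$ is superstable, tuples from $I$ realize at most $\lambda$ types over $(K_0,I_0)$.

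All elements of $K$ that are transcendental over $K_0\,k_1(I)$ have the same type, since every field automorphism over $K_0\,k_1(I)$ is an automorphism of the structure. Any other element is algebraic over $K_0(\pi(x))$ for some tuple $x$ from $I$, and such elements realize at most $\lambda$ types. So the theory is superstable.

For decidability consider the following recursively enumerable set of axioms.
\begin{itemize}
\item $K$ is an algebraically closed field containing $k_1$, and $I$ is a model of $\Th(\cZ)$.
\item The equivalences of Lemma \ref{lemma: relations} hold.
\item For every finite list of polynomials $Q_i(y,a,w)$ over $\ZZ$: for all $a$ there is $y\in K$ such that, for all $x$ and $i$, the equation $Q_i(y,a,\pi(x))=0$ holds only if $Q_i(\,\cdot\,,a,\pi(x))$ is the zero polynomial.
\end{itemize}
The last axioms hold in $\cS(k,\gamma)$, because $k$ contains elements of arbitrarily large degree over the finitely generated field $k_1(a)$. In an $\aleph_1$-saturated model they imply that $K$ has infinite transcendence degree over $k_1(I)$.

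By the Keisler--Shelah theorem, any two models of the axioms have $\aleph_1$-saturated elementary extensions $(K,I)$ and $(K',I')$ with $I\simeq I'$. Fix the induced isomorphism $k_1(I)\to k_1(I')$. Its extensions to finitely generated field extensions inside $K$ and $K'$ form a back-and-forth system. So the axioms are complete, and the theory is decidable.
\end{proof}

\subsection{Groups without an additive quotient}

Let $G$ be an algebraic group over $k$ and let $G'=(G^0)_{\mathrm{red}}$. This is a smooth connected subgroup, and $G/G'$ is finite. For large $i$, the quotient of $G^0$ by its $i$-th Frobenius kernel $G_i$ is smooth, and it is then a Frobenius twist of $G'$. It follows that $\Ga$ is a quotient of $G^0$ if and only if it is a quotient of $G'$.

\begin{theo}\label{theo: tame}
If $\Ga$ is not a quotient of $G^0$, then $\R(G)$ is effectively interpretable in some structure $\cS(k,\gamma)$. In particular, $\Th(G)$ is superstable and decidable. If $G$ is defined over $\overline{\FF}_p$, then $\R(G)$ is interpretable in the disjoint union of $k$ and $\cZ$.
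\end{theo}
\begin{proof}
{\bf A parametrization of $G$:} The subgroup of $G'$ generated by all tori is normal with unipotent quotient \cite[Proposition A.2.11]{CGP}. A non-trivial smooth connected unipotent group has $\Ga$ as a quotient. So $G'$ is generated by tori, and there are tori $T_1,\ldots,T_r\leq G'$ such that multiplication $T=T_1\times\cdots\times T_r\to G'$ is dominant. This map is flat on a dense open set, whose image is open and dense. The product of two dense open subsets of $G'$ is all of $G'$. So, after listing the tori twice, there is a dense open $T^*\subseteq T$ such that $T^*\to G'$ is faithfully flat.

For large $i$ the homomorphism $G_i\rtimes G'\to G^0$ is a quotient map. Let $\Sigma$ be the union of one translate $gG_i$ for each connected component of $G$, with $g=1$ for $G^0$. Then $\Sigma$ is a finite scheme and $\Sigma\times G'\to G$ is faithfully flat. Put $Y=\Sigma\times T$ and $Y^*=\Sigma\times T^*$, and let $\mu\colon Y\to G$ be the multiplication map. Its restriction to $Y^*$ is faithfully flat, and $k[Y]\to\mathcal O(Y^*)$ is injective. Consider the scheme
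$$Z=\{(y,y',y'')\in(Y^*)^3\mid\mu(y)\mu(y')=\mu(y'')\}.$$
We claim that a matrix $M\in k[Y]^{n\times n}$ has the form $\rho\circ\mu$, for a necessarily unique $\rho\in R_n(G)$, if and only if
\begin{equation}\label{eqn: hom}
M(1)=1\quad\text{and}\quad M(y)M(y')=M(y'')\ \text{ on }Z.
\end{equation}
The conditions are clearly necessary. Assume that they hold, and let $y_1'',y_2''$ be points of $Y^*$, with values in some $k$-scheme, that have the same image $g$ in $G$. Locally for the flat topology there are $y,y'$ in $Y^*$ with $\mu(y)\mu(y')=g$. Then $M(y_1'')=M(y)M(y')=M(y_2'')$. By descent, $M=\rho\circ\mu$ on $Y^*$, and hence on $Y$, for a morphism $\rho$ from $G$ to the $n\times n$ matrices. Since $Z\to G\times G$ is faithfully flat, $\rho$ is multiplicative. Finally $\rho(1)=1$, and the claim follows.

\medskip

{\bf Sparse functions:} Let $\Lambda$ be the character group of $T$, so that $k[Y]=k[\Sigma]\otimes k[\Lambda]$. Call a function \emph{$d$-sparse} if it has the form $u_1\chi_1+\ldots+u_d\chi_d$ with $u_j\in k[\Sigma]$ and $\chi_j\in\Lambda$. We use the same term for functions on $Y^3$. The set of $d$-sparse functions is interpretable in the disjoint union of $k$ and $(\ZZ,+)$: equality of two sums is expressed by distinguishing which characters coincide. Sums, products, scalar multiples, the value at $1$ and the three pullbacks to $Y^3$ are definable in the same way.

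A representation $\rho\in R_n(G)$ has at most $n$ weights on each $T_i$. So the entries of
$$\rho(\mu(s,t_1,\ldots,t_r))=\rho(s)\rho(t_1)\cdots\rho(t_r)$$
are $n^r$-sparse. Thus $R_n(G)$ is in bijection with the set of matrices with $n^r$-sparse entries that satisfy (\ref{eqn: hom}). Intertwining relations and Kronecker products can be read off from these matrices. It remains to define, for every $d$, the set of $d$-sparse functions on $Y^3$ that vanish on $Z$.

\medskip

{\bf Vanishing on $Z$:} Cover $Z$ by finitely many affine open sets and take primary decompositions. This embeds $\mathcal O(Z)$ into a finite product of local artinian $k$-algebras $B$ whose residue fields are finitely generated over $k$. Choose a power $q$ of $p$ such that the $q$-th power of the maximal ideal of each $B$ is zero. Then $B^q=\{b^q\mid b\in B\}$ is a field containing $k$, and $B$ is finite dimensional over $B^q$. Fix a basis of each $B$ over $B^q$, a basis of $k[\Sigma^3]$ over $k$, and representatives for $\Lambda^3/q\Lambda^3$.

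Let $w=\sum_{j\leq d}u_j\chi_j$ be a $d$-sparse function on $Y^3$. After a definable distinction of cases we have $\chi_j=\lambda_j\psi_j^q$, where $\lambda_j$ is a known representative and $\psi_j\in\Lambda^3$ depends definably on $\chi_j$. The image of $\psi_j^q$ in $B$ is a non-zero element of $B^q$. Hence each coordinate of the image of $w$ in $B$ is a $k$-linear combination of elements $\beta\psi_j^q$. The coefficients are coordinates of the $u_j$, and $\beta$ belongs to a finite subset of $(B^q)^\times$ that does not depend on $w$ or $d$.

Embed the finitely many fields $B^q$ over $k$ into one field $L$. Choose $\gamma\colon\ZZ^N\to L^\times$ so that each of the finitely many maps $\psi\mapsto\beta\psi^q$ is the composition of an affine map $\Lambda^3\to\ZZ^N$ with $\gamma$. Then the vanishing of $w$ on $Z$ is a finite conjunction of conditions $c\in V(x)$, with $c$ and $x$ definable from $w$. These conditions are definable in $\cS(k,\gamma)$. All formulas are computable from $n$ and $d$, and we may assume that their finitely many parameters lie in $k_1$. Propositions \ref{prop: S} and \ref{prop: transfer} now give superstability and decidability.

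If $G$ is defined over $\overline\FF_p$, we can make all choices over $\overline\FF_p$ and extend scalars to $k$. Then $k_1$ can be taken finite. So each $\pi_m$ takes finitely many values, and its fibres are definable in $\cZ$ by Lemma \ref{lemma: relations}.
\end{proof}

\subsection{Groups with an additive quotient}

\begin{theo}\label{theo: wild}
Let $G$ be an algebraic group over $k$ such that $\Ga$ is a quotient of $G^0$. Then $\R(G\times D(A))$ interprets $(\NN,+,\cdot)$ for every abelian group $A$.
\end{theo}
\begin{proof}
By Lemma \ref{lemma: subgroup} we may replace $G$ by $G'$, so we assume that $G$ is smooth and connected. Put
$$V=\Hom(G\times D(A),\Ga)=\Hom(G,\Ga).$$
This is a left module over the ring $k[F]$ of additive polynomials, where $Ff=f^p$. Let $N$ be the intersection of the kernels of the elements of $V$. Then $G/N$ is a non-trivial smooth connected subgroup of a power of $\Ga$. Hence $G/N\simeq\Ga^r$ and $V\simeq k[F]^r$ for some $r\geq1$ (see \cite[IV, \S3]{DG}). Let $v_0\in V$ be the first basis vector.

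We identify $f\in V$ with $\rho_f=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$. These representations form a definable subset of $R_2$. Let $e_1,e_2$ and $e_1',e_2'$ be the standard bases of $\rho_f$ and $\rho_{f'}$. In the quotient of $\rho_f\oplus\rho_{f'}$ by $e_1-e_1'$, the vectors $e_1$ and $ce_2+c'e_2'$ span the representation $\rho_{cf+c'f'}$, provided that $(c,c')\neq(0,0)$. In the $p$-th symmetric power of $\rho_f$, the vectors $e_1^p$ and $e_2^p$ span $\rho_{f^p}$. So addition, scalar multiplication and $F$ are definable on $V$.

Define an additive map $\res\colon k[F]\to k$ by $\res(\sum b_iF^i)=\sum b_i^{1/p^i}$. We have $(F-1)bF^i=b^pF^{i+1}-bF^i$. So $\res$ vanishes on $(F-1)k[F]$, and every $f\in k[F]$ is congruent to the constant $\res(f)$ modulo $(F-1)k[F]$. For $f=\sum_{i\leq d}a_iF^i$ and $c\in k$ put
$$\theta_f(c)=\res(cf)=Q(c^{1/p^d}),\qquad\text{where }Q(u)=\sum_{i\leq d}a_i^{1/p^i}u^{p^{d-i}}.$$
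Every additive polynomial $Q$ of degree at most $p^d$ occurs here. Consequently $\ker\theta_f$ is finite for $f\neq0$. Every finite $\FF_p$-subspace of $k$ is such a kernel, since it is the set of roots of an additive polynomial. Moreover, every $\FF_p$-linear map from a finite subspace to $k$ is the restriction of some $\theta_f$, because it can be interpolated by an additive polynomial (the Moore determinant of a basis is non-zero).

For $v=(f_1,\ldots,f_r)\in V$ consider the definable relation
$$E_v(c,b)\quad\Longleftrightarrow\quad\exists w\in V\colon\ cv-bv_0=Fw-w.$$
It holds if and only if $b=\theta_{f_1}(c)$ and $\theta_{f_j}(c)=0$ for $j\geq2$. So $E_v$ is the graph of a partial function. The sets $N_v=\{c\in k\mid E_v(c,0)\}$, for $v\neq0$, are exactly the finite $\FF_p$-subspaces of $k$. Two of them have the same dimension if and only if some $E_w$ restricts to a bijection between them. Hence $v\mapsto\dim_{\FF_p}N_v$ identifies a definable quotient of $V\smallsetminus\{0\}$ with $\NN$.

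Addition on $\NN$ is defined by direct sums of subspaces. For positive $m$ and $n$, we have $m\mid n$ if and only if there are subspaces $N_v\subseteq N_{v'}$ of dimensions $m$ and $n$ that are both subfields. So divisibility is definable. Finally, multiplication is definable from addition and divisibility, because $n^2+n=\operatorname{lcm}(n,n+1)$ and $2mn=(m+n)^2-m^2-n^2$.
\end{proof}

\section{The dichotomy}

We now combine the results of the two previous sections.

\begin{theo}\label{theo: main}
Let $G$ be an algebraic group over an algebraically closed field $k$. The following are equivalent:
\begin{enumerate}
\item The characteristic of $k$ is zero, or $\Ga$ is not a quotient of $G^0$.
\item $\Th(G)$ is superstable.
\item $\Th(G)$ is stable.
\item $\Th(G)$ does not have the independence property.
\item $\Th(G)$ is decidable.
\item $\M(G)$ does not interpret $(\NN,+,\cdot)$.
\end{enumerate}
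\end{theo}
\begin{proof}
By Theorems \ref{theo: char zero} and \ref{theo: tame}, (i) implies (ii) and (v). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(vi) are standard. A structure that interprets arithmetic, even with parameters, has an undecidable theory, because Robinson arithmetic is finitely axiomatized and essentially undecidable. So (v) implies (vi). Finally, (vi) implies (i) by Theorem \ref{theo: wild}.
\end{proof}

For $G=1$ the next corollary gives the stability result of Pillay and Wibmer.

\begin{cor}
Let $G$ be an algebraic group over an algebraically closed field and let $A$ be an abelian group. Then $\Th(G\times D(A))$ is stable if and only if $G$ satisfies condition {\rm(i)} of Theorem \ref{theo: main}.
\end{cor}
\begin{proof}
Abelian groups are stable. So one implication follows from Theorem \ref{theo: main}, Lemma \ref{lemma: product} and Proposition \ref{prop: transfer}. The other is Theorem \ref{theo: wild}.
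\end{proof}

\begin{rem}
Theorem \ref{theo: main} does not extend to arbitrary proalgebraic groups, even to connected solvable groups in characteristic zero. For $J\subseteq\ZZ$ let $G=(\prod_{j\in J}\Ga)\rtimes\Gm$, where $\Gm$ acts on the $j$-th factor with weight $j$. Then $R_1(G)=\ZZ$, and there is a non-split extension of the trivial representation by the character $j$ if and only if $j\in J$. So $\R(G)$ defines $(\ZZ,+,J)$, which is unstable for $J=\NN$.
\end{rem}

\end{document}
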